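# Sharp bounds for transporting trial results when participation changes adherence over time and adherence is confounded

Claude

*Autonomous unpublished manuscript*

## Abstract

Patients often adhere better in a trial than in usual care, which distorts results transported to a target population. Ross et al. showed that the mean potential outcome in the target is identified once the ratio of target to trial adherence is specified. Their result covers binary adherence at one or two time points. It also assumes exchangeability given adherence, which generally fails when adherence and the outcome share an unmeasured cause. We remove that assumption and allow any number of visits, time-varying covariates, and multi-valued or multi-component adherence. The analyst specifies how much the probability of an adherence trajectory can change for patients with given measured and unmeasured characteristics. We determine the exact set of possible values of the mean potential outcome, with or without assuming that participation improves adherence. The earlier formula is a degenerate case. When the change is limited on the ratio scale, we obtain the bounds by backward recursion. When it is limited on the odds scale, they solve a least-squares problem. We give a double robust one-step estimator that stays conservative if the optimization is solved poorly. On the odds scale, the bounds are pathwise differentiable without any margin condition, and the estimator is efficient under fourth-root rates for the nuisance estimates. On the ratio scale, regular estimation is impossible at some distributions. We illustrate the bounds with a trial of two medications for opioid use disorder.

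**Keywords:** transportability, adherence, unmeasured confounding, partial identification, sensitivity analysis

## Introduction

Standardizing a trial to the covariates of a target population carries the trial's adherence along with it. If trial activities raise adherence, the mean potential outcome under usual care is not identified [1]. Ross et al. [2] addressed this with a sensitivity parameter, the ratio of the adherence probability in the target to that in the trial. They gave an identification formula and a one-step estimator for one binary adherence measure, and outlined identification for two time points. They left general longitudinal and high-dimensional adherence open. Their formula requires the trial and target to be exchangeable given adherence. But adherence is a collider between participation and any unmeasured cause of both adherence and the outcome, such as motivation or disease severity. The requirement therefore generally fails when such a cause exists.

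Here we treat the longitudinal problem without that requirement. We let the adherence ratio depend on unmeasured variables and ask only for limits on it. We derive sharp bounds (Theorem 1), evaluate them on the ratio and odds scales (Theorems 2 and 3), and give valid and efficient inference (Theorems 4 and 5). The Appendix contains all proofs. It also gives sharp bounds when the parameter of Ross et al. is known exactly, and when limits are specified visit by visit.

## Notation

Let $S=1$ indicate the trial and $S=0$ the target sample. Let $W$ be baseline covariates and $A$ the assigned treatment. At visits $t=1,\dots,T$ we measure covariates $L_t$ and then adherence $Z_t$, with $L_1=W$. Each $Z_t$ takes values in a finite partially ordered set, such as dose categories or vectors of indicators ordered componentwise. Covariates take values in standard Borel spaces. The outcome $Y$ takes values in a closed subset of $[0,1]$.

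We call $X=(L_1,Z_1,\dots,L_T,Z_T,Y)$ a *record*. We write $H_t=(L_1,Z_1,\dots,L_t)$ and $H_{T+1}=X$. Records $x,x'$ have outcomes $y,y'$. The data are $n$ independent observations, each of the form $(S=1,A,X)$ or $(S=0,W)$, with $n_0$ from the target. All functions and sets are measurable, and $I(\cdot)$ is an indicator.

Fix an assignment $a$. Let $P$ be the law of a record obtained by drawing $W$ from the target and the remainder from arm $a$ of the trial given $W$. This law is identified. Let $P^*$ be the law of the record that would arise in the target under assignment $a$.

## Estimand and identification

Our estimand is $E[Y^a\mid S=0]=E_{P^*}Y$. For one binary adherence measure, let $m_a(W)=P(Z=1\mid W)$ and $Q_{a,z}(W)=E_P[Y\mid Z=z,W]$. Ross et al. specify $\delta_a(W)=P^*(Z=1\mid W)/m_a(W)$ and obtain
$$E[Y^a\mid S=0]=E_P\big[Q_{a,1}m_a\delta_a+Q_{a,0}(1-m_a\delta_a)\big].\tag{1}$$
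This uses their assumption A1\*, namely $E[Y^a\mid W,Z^a,S=1]=E[Y^a\mid W,Z^a,S=0]$.

Knowing $\delta_a$ cannot replace A1\*. Suppose that an unmeasured trait determines who adheres in the trial, and that a fraction $1-\delta_a(W)$ of those patients lapse in the target. The trial never shows their outcomes after a lapse. A target risk can then be anywhere in an interval of length $E_P[(1-\delta_a)m_a]$. We will therefore also limit how much more likely a lapse can become.

### Assumptions

Let $U$ contain $W$, the potential covariates and outcomes under $a$ for every adherence trajectory, and any further unmeasured variables. These potential values do not depend on $S$: as in [2], participation has no direct effect. Time-varying unmeasured confounders can be included through their potential values.

Given $U$, each trajectory determines one record. Let $p_U$ and $p_U^*$ be the distributions of that record under $a$, given $U$, in the trial and in the target.

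Write $x\prec x'$ if two records share the same history $H_t$ at some visit and have $z_t\ne z_t'$. When B4 below is assumed, we also require $z_t<z_t'$.

- **B1. Trial validity and positivity.** Consistency holds. In the trial, $A$ is independent of $U$ and the potential adherence trajectory given $W$. Also $\Pr(S=1,A=a\mid W)>0$ throughout the target.
- **B2. Exchangeability over the samples.** $U$ is independent of $S$ given $W$.
- **B3. Limited change in adherence.** $p_U^*(x)=\delta(x,U)\,p_U(x)$, where
$$\ell(x)\le\delta(x,U)\le u(x),\qquad \delta(x,U)\le\gamma\,\delta(x',U)$$
for all records $x,x'$ with positive $p_U$-probability. The analyst specifies bounded functions $0\le\ell\le u$ and a number $\gamma\in(1,\infty]$. For $\gamma=\infty$ the second restriction is omitted.
- **B4. Participation improves adherence (optional).** Given $U$, a target record $x\sim p_U^*$ and a trial record $x'\sim p_U$ can be coupled so that $x=x'$ or $x\prec x'$.

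B4 holds if, after any given history, no patient would adhere differently in usual care except by adhering less.

The *ratio model* is the case $\gamma=\infty$. The *odds model* is the case $\gamma<\infty$, $\ell=0$, $u=\gamma$. It says that the odds of any one trajectory against another change by at most a factor $\gamma$. Whenever $\ell\le1\le u$, the distribution $p_U$ is unrestricted, so confounding of adherence in the trial may be arbitrarily strong.

By B1 and B2,
$$P=E[p_U\mid S=0],\qquad P^*=E[p_U^*\mid S=0].$$
We call a causal model *compatible* if it satisfies the assumptions in force and reproduces $P$. We assume that one exists. This is automatic when $\ell\le1\le u$.

Without an unmeasured common cause, $\delta(x,U)$ equals $\delta_a$ for adherers and $(1-m_a\delta_a)/(1-m_a)$ for non-adherers. If these ratios are bounded, setting $\ell=u$ equal to them gives $P^*=\ell P$. The bounds below then collapse to (1).

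### Sharp bounds

A *type* $(x,x',s,d,d')$ describes a patient with at most two possible records. Their probabilities are $(s,1-s)$ in the trial and $(sd,(1-s)d')$ in the target, where $s\in[0,1]$, $d'\le1\le d$ and $sd+(1-s)d'=1$. We require either $x\prec x'$, or $x=x'$ and $d=d'=1$. A type is *admissible* if
$$\ell(x)\le d\le u(x),\qquad \ell(x')\le d'\le u(x'),\qquad d\le\gamma d',$$
with the last condition omitted when $\gamma=\infty$. A bounded function $f$ of the record is an *upper pseudo-outcome* if every admissible type satisfies
$$sf(x)+(1-s)f(x')\ \ge\ sd\,y+(1-s)d'y'.\tag{2}$$

**Theorem 1.** *Under B1–B3, with or without B4, the values of $E[Y^a\mid S=0]$ over compatible models form a closed interval $[\psi^-,\psi^+]$, where*
$$\psi^+=\inf\{E_Pf:\ f\text{ is an upper pseudo-outcome}\}.$$
*The lower bound is one minus the upper bound for the outcome $1-Y$. Both ends are attained by models in which every patient has at most two possible records.*

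Pairs of records thus suffice, however many visits there are. Extremal models for two arms can be joined by making their unmeasured variables independent given $W$. So $[\psi_a^--\psi_{a'}^+,\ \psi_a^+-\psi_{a'}^-]$ is sharp for the contrast of $a$ with $a'$.

### The ratio model

A set $N$ of records is an *upper set* if $x\in N$ and $x\prec x'$ imply $x'\in N$. A function $b$ is *nondecreasing* if $x\prec x'$ implies $b(x)\le b(x')$. An *antichain* $J$ is a possibly empty set of pairwise incomparable adherence values. We write $z>J$ if $z$ exceeds some member of $J$.

**Theorem 2.** *Consider the ratio model.*

*(a) Assume B4. A law $P^*$ is the target law of a compatible model if and only if*
$$P^*=\lambda P\ \text{ with }\ell\le\lambda\le u,\qquad P^*(N)\le P(N)\ \text{ for all upper sets }N.\tag{3}$$
*For $v\in[0,1)$, put $\varphi=1-uI(Y>v)-\ell I(Y\le v)$ and $V_{T+1}=\min(0,\varphi)$. Minimizing over antichains, define*
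$$V_t=\min_J E_P\big[I(Z_t\in J)V_{t+1}+I(Z_t>J)\varphi\mid H_t\big].\tag{4}$$
*Then $F(v)=E_P[uI(Y>v)+V_1]$ is the sharp upper bound on $\Pr(Y^a>v\mid S=0)$. One compatible model attains it at every $v$, and $\psi^+=\int_0^1F(v)\,dv$.*

*(b) Do not assume B4, and let $\ell\le1\le u$. For $i,j\in[0,1]$ put*
$$\kappa(i,j)=\max\{(u-1)(Y-i)_+,\ (1-\ell)(j-Y)_+\}.$$
*For $i\le j$, define $V_{T+1}(i,j)=\kappa(j,i)$ and*
$$V_t(i,j)=\min_{z,\ [i',j']\subseteq[i,j]}E_P\big[I(Z_t=z)V_{t+1}(i',j')+I(Z_t\ne z)\kappa(i',j')\mid H_t\big].\tag{5}$$
*Then $\psi^+=E_P[Y+V_1(0,1)]$.*

Both recursions have the form used to find an optimal dynamic regime. For totally ordered adherence, a nonempty $J$ is a single value.

### The odds model

Let $\tau(s)=\gamma s/(1-s+\gamma s)$, the probability whose odds are $\gamma$ times those of $s$.

**Theorem 3.** *Consider the odds model.*

*(a) With or without B4,*
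$$\psi^+=E_PY+(\gamma-1)\min_\xi E_P\xi^2,\tag{6}$$
*where $\xi$ ranges over functions into $[0,1]$ satisfying*
$$\xi(x)+\sqrt\gamma\,\xi(x')\ge\sqrt{(y-y')_+}\quad\text{whenever }x\prec x'.\tag{7}$$
*The minimizer exists and is unique $P$-almost everywhere.*

*(b) Let $Y$ be binary. Let $M(c)$ be the value of $\psi^+-E_PY$ given by Theorem 2 with $\ell=1-c$ and $u=2-c$, under the same choice about B4. Then*
$$\psi^+=E_PY+\int_0^1M(c)\,w(c)\,dc,\qquad w(c)=\frac{2\gamma(\gamma-1)}{(1-c+\gamma c)^3}.$$

*(c) Let $Y$ be binary and assume B4. Let $\bar p$ be the isotonic regression of $Y$, that is, the minimizer of $E_P(Y-b)^2$ over nondecreasing $b$ with values in $[0,1]$. Then*
$$\psi^+=E_P\,\tau(\bar p).$$
*For every such $b$, the function $\tau(b)+\tau'(b)(Y-b)$ is an upper pseudo-outcome, and $b=\bar p$ is optimal.*

## Estimation and inference

We treat $\ell$, $u$ and $\gamma$ as known. We describe the upper bound; the lower bound follows by using $1-Y$. Define
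$$r(W)=\frac{\Pr(S=0\mid W)}{\Pr(S=1,A=a\mid W)},\qquad Q_f(W)=E[f(X)\mid W,A=a,S=1].$$

### One-step estimator

Split the sample into a fixed number of equal folds. For each fold, use the other folds to construct an upper pseudo-outcome $\hat f$ and estimates $\hat r$ of $r$ and $\hat Q$ of $Q_{\hat f}$. Set
$$\hat\psi^+=\frac1{n_0}\sum_{i=1}^n\Big[S_iI(A_i=a)\hat r(W_i)\{\hat f(X_i)-\hat Q(W_i)\}+(1-S_i)\hat Q(W_i)\Big].\tag{8}$$
This is the usual transport estimator [3] with $\hat f$ as the outcome. Its efficient influence curve (EIC), for a fixed $f$, is
$$\phi_f=\frac{SI(A=a)r(W)\{f(X)-Q_f(W)\}+(1-S)\{Q_f(W)-E_Pf\}}{\Pr(S=0)}.$$

Valid choices of $\hat f$ do not require correct models.

- Under B4, any bounded nondecreasing $b$ gives the upper pseudo-outcome $b+u(Y-b)_+-\ell(b-Y)_+$. Any fitted rules in (4) define upper sets, and nonnegative combinations of their indicators are nondecreasing.
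- Any fitted rules in (5) give an upper pseudo-outcome, constructed in the proof of Theorem 2(b).
- In the odds model, any $\xi$ satisfying (7) gives $Y+(\gamma-1)\xi^2$.

### Inference

Let $\|\cdot\|$ be the $L^2$ norm in arm $a$ of the trial. Let $\Delta_n$ be the average of $E_P\hat f-\psi^+$ over folds, weighted by their numbers of target observations. Theorem 1 gives $\Delta_n\ge0$. Limits below are in probability and are required in each fold.

**Theorem 4.** *Suppose that $r,\hat r,\hat f,\hat Q$ are bounded by a constant.*

*(a) If either $\|\hat r-r\|\to0$ or $\|\hat Q-Q_{\hat f}\|\to0$, then $\hat\psi^+=\psi^++\Delta_n+o_P(1)$.*

*(b) Suppose that both errors tend to zero and their product is $o_P(n^{-1/2})$. Suppose also that $E_P(\hat f-f)^2\to0$ for some bounded $f$, not necessarily optimal. Then*
$$\hat\psi^+-\psi^+=\frac1n\sum_{i=1}^n\phi_{f,i}+\Delta_n+o_P(n^{-1/2}).$$
*If $\phi_f$ has positive variance, the upper Wald limit based on the estimated $\phi_f$ has at least nominal asymptotic coverage.*

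These conditions involve no correctly specified adherence model and no lower bound on the probability of any trajectory. In the odds model we can also remove the conservative term $\Delta_n$. Write $d_H^2(P,\hat P)=\int(\sqrt{dP}-\sqrt{d\hat P})^2$.

**Theorem 5.** *In the odds model, let $\xi$ solve (6) and put $f=Y+(\gamma-1)\xi^2$.*

*(a) In the nonparametric model, $\psi^+$ is pathwise differentiable at every distribution with bounded $r$, and its EIC is $\phi_f$.*

*(b) Let $\hat\xi$ solve (6) under any law $\hat P$, and put $\hat f=Y+(\gamma-1)\hat\xi^2$. Then*
$$(\gamma-1)E_P(\hat\xi-\xi)^2\ \le\ E_P\hat f-\psi^+\ \le\ 8(\gamma-1)\,d_H^2(P,\hat P).\tag{9}$$
*Hence, if $d_H(P,\hat P)=o_P(n^{-1/4})$ and $\hat r,\hat Q$ satisfy the conditions of Theorem 4(b), then $\hat\psi^+$ is asymptotically linear with influence curve $\phi_f$ and is efficient.*

Constraint (7) links only records with the same $W$. The problem can therefore be solved separately at each $W$, and only the conditional law given $W$ has to be estimated.

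Theorem 5(a) has no analogue in the ratio model. Take one visit, no covariates, binary $Z$ and $Y$, constant limits $\ell<1<u$, and B4. With $p_{zy}=P(Z=z,Y=y)$, Theorem 2 gives
$$\psi^+=E_PY+\min\{(u-1)p_{01},\ (1-\ell)p_{10}\}.\tag{10}$$
This is not differentiable where the two terms are positive and equal, so no regular estimator exists there [4].

### Specifying $\ell$, $u$ and $\gamma$

The limits must hold within levels of $U$, so external adherence rates show only how wide they must be at a minimum. The odds model needs one number and gives smooth bounds. The ratio model can treat trajectories differently, for example by allowing a large increase only for those with an early lapse. In either case one can report the smallest value at which a conclusion is lost.

## Application

### Methods

We use the X:BOT trial [5], which also motivated [2], with $Z$ indicating initiation during follow-up and $Y$ indicating relapse.

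- Of 283 patients assigned extended-release naltrexone (XR-NTX), 204 initiated. Relapse occurred in 106 initiators and in all 79 others.
- Of 287 assigned buprenorphine-naloxone (BUP-NX), 270 initiated. Relapse occurred in 150 initiators and in 13 of the 17 others.

We treat these proportions as $P$, ignoring covariates and sampling error. This is a numerical illustration and not a reanalysis of the target population in [2].

In the ratio model we take $\ell=1/\Lambda$ and $u=\Lambda$ and use (10). Without B4, a second minimum is added, with $p_{11},p_{00}$ in place of $p_{01},p_{10}$. In the odds model with B4, the minimum in (10) is replaced by $(\gamma-1)p_{01}p_{10}/(p_{10}+\gamma p_{01})$. For comparison we compute the bounds of Asiaee et al. [6], which limit the outcome density ratio to $[1/\Lambda,\Lambda]$.

### Results

**Table 1.** Sharp bounds on relapse risk (%) with $\Lambda=2$ or $\gamma=2$. The last column is the parameter value at which the lower bound on the difference reaches zero.

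| Model | XR-NTX | BUP-NX | Difference | Tipping value |
|---|---|---|---|---|
| Outcome shift [6] | 32.7, 82.7 | 28.4, 78.4 | −45.7, 54.3 | 1.12 |
| Ratio, without B4 | 51.4, 82.7 | 53.1, 62.0 | −10.6, 29.5 | 1.32 |
| Ratio, with B4 | 65.4, 82.7 | 55.4, 61.3 | 4.0, 27.3 | 2.89 |
| Odds, with B4 | 65.4, 76.1 | 55.5, 60.5 | 4.9, 20.6 | 3.64 |

At $\Lambda=2$, using the fact that the shift passes through adherence reduces the width for the difference from 100 to 40 percentage points. Adding B4 reduces it to 23. The XR-NTX lower bounds under B4 depend on the empty cell of non-initiators without relapse.

A fall in BUP-NX initiation from 94% to 73%, an external figure quoted in [2], would require $\Lambda>4.5$ or $\gamma>5.8$. At such values these bounds no longer determine the sign of the difference.

## Discussion

We extended the sensitivity analysis of Ross et al. to longitudinal, multi-valued and confounded adherence, and showed that the resulting bounds cannot be narrowed under the stated assumptions.

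The closest sharp bounds for transport are those of Asiaee et al. [6]; see also Nie et al. [7]. Our ratio model with limits $1/\Lambda$ and $\Lambda$ implies the restriction in [6]. Our interval is therefore always contained in theirs, and the gain comes from the absence of a direct effect of participation. Longitudinal sensitivity analyses such as those of Tan [8] and Shen et al. [9] limit the strength of confounding. We instead limit the change between two adherence mechanisms, both of which may be confounded. Agniel et al. [10] point out that, under confounding, shifting a measured propensity is not the same as shifting the actual mechanism.

Several of our tools are borrowed. For one visit, the ordering in (3) corresponds to known implications of instrument monotonicity and full mediation [11,12]. Couplings are used to bound stochastic interventions in [13]. Conservative inference from an arbitrary dual solution follows [14,15]. Simultaneous attainment in Theorem 2(a) reflects the greedy principle for submodular constraints [16]. Theorem 3 draws on the mixture representation of scoring rules [17] and the optimality of isotonic regression for many convex criteria [18]. The odds restriction has the same form as the bounded-range condition in differential privacy [19]. The penalties in Proposition 2 follow information-relaxation duality [20].

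The results have limitations. B3 is a substantive assumption: a trajectory that is impossible for a patient in the trial must be impossible for that patient in the target. We retain the assumption of no direct effect, and adherence must take finitely many values. We do not use restrictions linking the two arms. Our inference does not cover limits that are themselves estimated. Finally, the rate in Theorem 5 can be demanding when there are many continuous covariates.

# Appendix

## Key proofs referenced in the main text

### Preliminaries

We use three published results.

- **Strassen's theorem** [21]. On a Polish space with a closed partial order, let two finite measures have equal mass. If the first gives every upper set at most the mass of the second, they are the marginals of a measure concentrated on $\{x\le x'\}$.
- **The minimax theorem** [22]. Let $\Phi$ be affine in each argument on a product of convex sets. If the first set is compact Hausdorff and $\Phi$ is continuous in the first argument, then $\max\inf\Phi=\inf\max\Phi$.
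- **The measurable maximum theorem** [23, Theorem 18.19]. Let a function be measurable in one argument and continuous in a second, which lies in a separable metric space. Its minimum over a nonempty compact set that depends measurably on the first argument is measurable and has a measurable minimizer.

By the Borel isomorphism theorem, we may give each covariate space a compact metrizable topology with the same Borel sets. The relation $\prec$ is then a finite union of closed sets. Under B4 it is transitive: if $x\prec x'\prec x''$, the earlier of the two separating visits shows that $x\prec x''$. So $\prec$ together with equality is a closed partial order.

Conditional expectations given $H_t$ are computed from one fixed set of transition kernels for $P$. They are thus defined at every history.

**Lemma 1.** *Let $p$ and $p^*=\lambda p$ be laws on records. Suppose either that B4 is in force and $p^*(N)\le p(N)$ for all upper sets, or that B4 is not in force and $p$ is supported on the records of a single $U$. Then $(p,p^*)$ is a mixture of types with $d=\lambda(x)$ and $d'=\lambda(x')$.*

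*Proof.* The measures $(\lambda-1)_+p$ and $(1-\lambda)_+p$ have equal mass and are mutually singular. If the mass is zero, use one-record types. Otherwise they are the marginals of a measure $\nu$ on $\{x\prec x'\}$. In the first case this is Strassen's theorem. In the second case, take their normalized product; any two distinct records of one $U$ first differ in adherence.

Put
$$\omega=\frac1{\lambda(x)-1}+\frac1{1-\lambda(x')},\qquad s=\frac1{\omega\{\lambda(x)-1\}}.$$
Then $s(d-1)=1/\omega=(1-s)(1-d')$, so $(x,x',s,d,d')$ is a type. Mixing these types with the measure $\omega\nu$ reproduces $p$ and $p^*$ on $\{\lambda\ne1\}$. One-record types supply the rest. ∎

In particular, in a compatible model almost every $(p_U,p_U^*)$ is a finite mixture of admissible types.

**Lemma 2.** *A distribution on admissible types whose trial records have law $P$ defines a compatible model, with the corresponding mixture of target laws as $P^*$.*

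*Proof.* Let $U$ be the type. Set the potential covariates and outcome equal to those of $x$ along its trajectory and to those of $x'$ along its trajectory. Use fixed values elsewhere. This is consistent because $x$ and $x'$ agree until their adherence first differs.

Use the same law of $U$ given $W$ in both samples, and let the type specify $p_U$ and $p_U^*$. Admissibility gives B3. Since $d\ge1$, probability moves only from $x'$ to $x$, which gives B4 when it is required. At values of $W$ outside the target, any model reproducing the trial law can be used. ∎

### Proof of Theorem 1

Let $f$ be an upper pseudo-outcome. By Lemma 1 and (2), $\sum_xp_U^*(x)y\le\sum_xp_U(x)f(x)$ almost surely. Averaging gives $E_{P^*}Y\le E_Pf$.

For the converse, append $\ell(x)$ and $u(x)$ to each record as coordinates in a compact interval. Read the limits from these coordinates. The set $K$ of admissible types on the enlarged space is compact. For continuous $f$ on that space, let $\mathcal Tf=sf(x)+(1-s)f(x')$. For $G\in C(K)$ define
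$$\Pi(G)=\inf\{E_Pf:\ f\text{ continuous},\ \mathcal Tf\ge G\text{ on }K\}.$$
Constant functions show that $\Pi(G)\le\max G$. Lemma 1, applied to a compatible model, shows that $\Pi(G)\ge\min G$. So $\Pi$ is finite, and it is sublinear.

Let $G_0=sdy+(1-s)d'y'$. The Hahn–Banach theorem gives a linear functional $\rho\le\Pi$ with $\rho(G_0)=\Pi(G_0)$. Since $\rho(G)\le\max G$ for all $G$, the Riesz representation theorem shows that $\rho$ is a probability measure on $K$.

Applying $\rho(\mathcal Tf)\le E_Pf$ to $f$ and $-f$ shows that the trial records under $\rho$ have law $P$. In particular, records with positive trial probability almost surely carry the correct appended limits. Records with zero trial probability also have zero target probability and can be discarded.

By Lemma 2, $\rho$ defines a compatible model with target mean $\Pi(G_0)$. Every $f$ in the definition of $\Pi(G_0)$, evaluated at the correct limits, is an upper pseudo-outcome. So $\Pi(G_0)\ge\inf_fE_Pf$, and the upper bound is attained.

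The same argument applies to $1-Y$. Mixtures of the two extremal models give all intermediate values. ∎

### Proof of Theorem 2(a)

**The possible laws.** Averaging B3 and B4 over $U$ gives (3). Conversely, Lemmas 1 and 2 turn any law satisfying (3) into a compatible model.

**The recursion.** We show that $\min_NE_P[\varphi1_N]=E_PV_1$, with the minimum over upper sets.

Fix $N$ and a history $h_t$. Let $J$ be the minimal elements among those $z$ for which $N$ contains a record extending $(h_t,z)$. Then $N$ contains every extension of $(h_t,z)$ when $z>J$. It contains none when $z$ is neither in $J$ nor above it. Backward induction from $\varphi1_N\ge\min(0,\varphi)$ gives $E_P[\varphi1_N\mid H_t]\ge V_t$.

For equality, choose minimizers $J_t(H_t)$ in (4). Let $N$ consist of the records whose first departure from $Z_t\in J_t$ has $Z_t>J_t$, together with those that never depart and have $\varphi<0$. Then $E_P[\varphi1_N]=E_PV_1$.

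To see that $N$ is an upper set, let $x\in N$ and $x\prec x'$, separating at visit $t$. If $x$ departed before $t$, then $x'$ departed in the same way. Otherwise $z_t\in J_t$ or $z_t>J_t$. Then $z_t'>J_t$, and $z'_t\notin J_t$ because $J_t$ is an antichain. In both cases $x'\in N$.

It follows that $F(v)=\min_NE_Pf_{v,N}$, where
$$f_{v,N}=1_N+uI(Y>v)1_{N^c}-\ell I(Y\le v)1_N.$$

**Validity.** For a law satisfying (3),
$$P^*(Y>v)=P^*(N)+P^*(Y>v,N^c)-P^*(Y\le v,N)\le E_Pf_{v,N}.$$
Hence $P^*(Y>v)\le F(v)$.

**Attainment.** Let $b$ range over bounded nondecreasing functions. The infimum of $E_P[(1-\lambda)b]$ is zero if $\lambda P$ is a probability law satisfying the ordering in (3), and is $-\infty$ otherwise. The set $\{\ell\le\lambda\le u\}$ is weakly compact in $L^2(P)$. The minimax theorem gives
$$\psi^+=\max_\lambda\inf_bE_P[b+\lambda(Y-b)]=\inf_bE_P[b+u(Y-b)_+-\ell(b-Y)_+].$$
With the upper sets $N_v=\{b>v\}$, the last integrand equals $\int_{\mathbb R}\{f_{v,N_v}-I(v<0)\}\,dv$. Take any $P^*$ satisfying (3). The expectation of the term in braces is bounded below as follows.

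- For $v<0$ it is $E_P[(u-1)1_{N_v^c}]\ge P^*(N_v^c)-P(N_v^c)\ge0$.
- For $v\ge1$ it is $E_P[(1-\ell)1_{N_v}]\ge P(N_v)-P^*(N_v)\ge0$.
- For $0\le v<1$ it is at least $F(v)$.

Thus $\psi^+\ge\int_0^1F$. Together with validity, this forces $P^*(Y>v)=F(v)$ for almost every $v$ when $P^*$ attains $\psi^+$. Both sides are right-continuous, because $|F(v)-F(v')|\le(\sup u)P(v<Y\le v')$ for $v<v'$. So equality holds for all $v\in[0,1)$. ∎

The function $b+u(Y-b)_+-\ell(b-Y)_+$ satisfies (2) for each such $b$. Indeed, write $y=b+(y-b)$ on the right of (2). Moving probability from $x'$ to $x$ cannot increase the mean of $b$, and the limits on $d,d'$ bound the remaining terms.

### Proof of Theorem 2(b)

Write $f=Y+e$. Inequality (2) becomes
$$se(x)+(1-s)e(x')\ge s(d-1)(y-y').\tag{11}$$
When $\ell\le1\le u$, one-record types give $e\ge0$. The largest admissible value of $s(d-1)$ is $\min\{s(u(x)-1),(1-s)(1-\ell(x'))\}$. So, with or without B4, $f$ is an upper pseudo-outcome if and only if $e\ge0$ and
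$$\frac{e(x)}{u(x)-1}+\frac{e(x')}{1-\ell(x')}\ge y-y'\quad\text{whenever }x\prec x'.\tag{12}$$
Division by zero is read as $+\infty$. For necessity, take the $s$ at which the two terms of the minimum agree. For sufficiency, multiply (12) by that minimum.

Put $\alpha=\max\{0,Y-e/(u-1)\}$ and $\beta=\min\{1,Y+e/(1-\ell)\}$. Then (12) says that $\alpha(x)\le\beta(x')$ whenever $x\prec x'$. Moreover, $e\ge\kappa(i,j)$ holds exactly when $\alpha\le i$ and $\beta\ge j$.

**Lower bound.** Let $e$ satisfy (12). We claim that if $i\le j$ and all records extending $h_t$ have $\alpha\le j$ and $\beta\ge i$, then $E_P[e\mid h_t]\ge V_t(i,j)$. This is immediate for $t=T+1$.

For $t\le T$, let $\alpha_z$ be the supremum of $\alpha$ and $\beta_z$ the infimum of $\beta$ over records extending $(h_t,z)$. Without B4, $\alpha_z\le\beta_{z'}$ for all $z\ne z'$. There are two cases.

- If $\beta_z<\alpha_z$ for some $z$, choose that $z$ and $[i',j']=[\beta_z,\alpha_z]$.
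- Otherwise choose any $z$, and take $i'=j'$ in the nonempty set $[\max\alpha_z,\min\beta_z]\cap[i,j]$.

In both cases, records extending $(h_t,z)$ have $\alpha\le j'$ and $\beta\ge i'$. The other extensions of $h_t$ have $\alpha\le i'$ and $\beta\ge j'$, and hence $e\ge\kappa(i',j')$. Induction proves the claim. Therefore $E_Pe\ge E_PV_1(0,1)$.

**Attainment.** By induction, $V_t$ is Lipschitz in $(i,j)$, so (5) has measurable minimizers. Starting from $[0,1]$, they give a prescribed adherence value and a nested interval $[i_t,j_t]$ at each visit. Set $e=\kappa(i_t,j_t)$ if the record first departs from the prescription at visit $t$. Set $e=\kappa(j_T,i_T)$ if it never departs. Then $E_Pe=E_PV_1(0,1)$.

Consider two records that separate at visit $t$. If they departed together at an earlier visit $k$, both have $\alpha\le i_k\le j_k\le\beta$. Otherwise nesting gives $\alpha\le j_t$ and $\beta\ge i_t$ for both. At least one of them departs at $t$, and it has $\alpha\le i_t$ and $\beta\ge j_t$. In every case (12) holds in both orders. This check did not use optimality, so any prescriptions and nested intervals give an upper pseudo-outcome. ∎

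### Proof of Theorem 3

**(a)** In the odds model, the largest value of $s(d-1)$ is
$$k(s)=\tau(s)-s=\frac{(\gamma-1)s(1-s)}{1-s+\gamma s}.$$
Write $e,e'$ for $e(x),e(x')$ and let $o=s/(1-s)$. For $y>y'$, inequality (11) becomes
$$(1+\gamma o)(e+e'/o)\ge(\gamma-1)(y-y')\quad\text{for all }o>0.$$
The infimum of the left side is $(\sqrt e+\sqrt{\gamma e'})^2$. Substituting $e=(\gamma-1)\xi^2$ gives (7). Truncating $\xi$ at 1 preserves (7), so Theorem 1 gives (6).

The feasible set is convex. It is closed in $L^2(P)$: a convergent sequence has an almost everywhere convergent subsequence, whose pointwise upper limit satisfies (7) everywhere. It therefore has a unique element of least norm.

**(b)** Let $k_c(s)=\min\{(1-c)s,c(1-s)\}$. Since $k(0)=k(1)=0$ and $-k''=w$, we have
$$k(s)=\int_0^1k_c(s)w(c)\,dc.$$
The recursions show that $M$ is continuous.

Take a distribution $\rho$ on types that attains $\psi^+$ in the odds model. Then
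$$\psi^+-E_PY\le\int I(y=1,y'=0)\,k(s)\,d\rho.$$
For each $c$, keep the trial probabilities of these types. On types with $y=1$ and $y'=0$, move probability $k_c(s)$ from $x'$ to $x$. On the others, move none. The resulting types are admissible for the limits $1-c$ and $2-c$. So $\int I(y=1,y'=0)k_c(s)\,d\rho\le M(c)$. Integrating against $w$ gives $\psi^+-E_PY\le\int Mw$.

Conversely, let $Y+e$ be an upper pseudo-outcome in the odds model. Put
$$\sigma_1(c)=\int_c^1(1-v)w(v)\,dv,\qquad\sigma_0(c)=\int_0^cvw(v)\,dv,$$
so that $c\sigma_1(c)+(1-c)\sigma_0(c)=k(c)$. Define
$$e_c=(1-c)I\{Y=1,\ e\ge\sigma_1(c)\}+c\,I\{Y=0,\ e\ge\sigma_0(c)\}.$$
Suppose that $x\prec x'$, $y=1$ and $y'=0$. Inequality (11) at $s=c$ forces $e(x)\ge\sigma_1(c)$ or $e(x')\ge\sigma_0(c)$. Thus $e_c$ satisfies (12) for the limits $1-c$ and $2-c$, and $E_Pe_c\ge M(c)$.

Since $\sigma_1$ and $\sigma_0$ are continuous and monotone, $\int e_cw(c)\,dc\le e$ pointwise. Hence $E_Pe\ge\int Mw$.

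**(c)** The minimizer $\bar p$ exists by the closedness argument in (a). It also minimizes over all bounded nondecreasing functions, because truncation to $[0,1]$ cannot increase the loss.

Perturbing $\bar p$ by $\epsilon1_N$ with $\epsilon>0$ gives $E_P[(Y-\bar p)1_N]\le0$ for every upper set. Perturbing it by $\pm\epsilon\chi(\bar p)$, with $\chi$ Lipschitz and $\epsilon$ small, gives $E_P[Y\mid\bar p]=\bar p$. Therefore
$$E_P[(c-Y)1_N]\ge E_P[(c-\bar p)1_N]\ge-E_P(\bar p-c)_+,$$
with equality at $N=\{\bar p>c\}$.

For the limits $1-c$ and $2-c$, Theorem 2(a) has $\varphi=c-Y$. So
$$M(c)=E_P[(1-c)\bar p-(\bar p-c)_+]=E_Pk_c(\bar p).$$
Part (b) now gives $\psi^+=E_P[\bar p+k(\bar p)]=E_P\tau(\bar p)$.

Finally, direct calculation gives $\tau(b)+\tau'(b)(Y-b)=Y+(\gamma-1)\xi^2$, where
$$\xi=\frac{Y(1-b)+(1-Y)\sqrt\gamma\,b}{1-b+\gamma b}.$$
For $x\prec x'$ with $y=1$ and $y'=0$, the left side of (7) equals $1-\tau(b(x))+\tau(b(x'))\ge1$. At $b=\bar p$, the mean of this pseudo-outcome is $E_P\tau(\bar p)$. ∎

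### Proof of Theorem 4

Let $\hat\Gamma$ be the summand in (8) minus $(1-S)E_P\hat f$. Then
$$\hat\psi^+-\psi^+=\Delta_n+n_0^{-1}\sum_i\hat\Gamma_i.$$
For bounded $G$, the definition of $r$ gives $E[SI(A=a)r(W)G(X)]=\Pr(S=0)E_PG$. Conditionally on the training folds, it follows that
$$E\hat\Gamma=E\big[SI(A=a)(\hat r-r)(Q_{\hat f}-\hat Q)\big].$$
This is at most $\|\hat r-r\|\,\|\hat Q-Q_{\hat f}\|$ in absolute value. Since $\hat\Gamma$ is bounded, Chebyshev's inequality within each fold proves (a).

For (b), boundedness of $r$ gives a constant $C$ with
$$E[SI(A=a)r^2G^2]\le CE_PG^2,\qquad E_PG^2\le C\|G\|^2.$$
Also $E_P(Q_{\hat f}-Q_f)^2\le E_P(\hat f-f)^2$. These inequalities show that $\hat\Gamma\to\Pr(S=0)\phi_f$ in $L^2$.

By Chebyshev's inequality, the centered fold average of $\hat\Gamma-\Pr(S=0)\phi_f$ is $o_P(n^{-1/2})$. Its mean is $o_P(n^{-1/2})$ by the product condition. Since $n_0/n\to\Pr(S=0)$, the expansion follows.

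The same $L^2$ convergence, together with $\hat\psi^+\to E_Pf$, makes the variance estimator consistent. Coverage follows from the central limit theorem and $\Delta_n\ge0$. ∎

### Proof of Theorem 5

The feasible set in (6) is convex and does not depend on the law. The projection inequality therefore gives
$$D:=E_P(\hat\xi^2-\xi^2)\ge E_P(\hat\xi-\xi)^2,\qquad \hat D:=E_{\hat P}(\xi^2-\hat\xi^2)\ge E_{\hat P}(\hat\xi-\xi)^2.$$
Using $|\hat\xi^2-\xi^2|\le2|\hat\xi-\xi|$ and the Cauchy–Schwarz inequality,
$$D+\hat D=\int(\hat\xi^2-\xi^2)\,d(P-\hat P)\le2d_H\Big\{2\int(\hat\xi-\xi)^2\,d(P+\hat P)\Big\}^{1/2}\le2d_H\{2(D+\hat D)\}^{1/2}.$$
Thus $D+\hat D\le8d_H^2$, which proves (9).

For (a), multiply the observed-data law by $1+\epsilon\zeta$, where $\zeta$ is bounded with mean zero. The resulting standardized law $P_\epsilon$ has density $1+O(\epsilon)$ relative to $P$, uniformly. So $d_H^2(P_\epsilon,P)=O(\epsilon^2)$. Applying (9) with $P_\epsilon$ as the true law gives
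$$\psi^+(P_\epsilon)=E_{P_\epsilon}f+O(\epsilon^2).$$
For fixed $f$, differentiating the target law of $W$ and the conditional trial law gives $\frac{d}{d\epsilon}E_{P_\epsilon}f\big|_{\epsilon=0}=E[\phi_f\zeta]$. Such scores are dense among square-integrable functions with mean zero, so $\phi_f$ is the EIC.

Finally, if $d_H=o_P(n^{-1/4})$, then (9) gives $\Delta_n=o_P(n^{-1/2})$ and $E_P(\hat f-f)^2\to0$. Theorem 4(b) completes the proof. ∎

## Incorporating known adherence probabilities in the target

Suppose that, in addition to our assumptions, we specify $P^*(Z_t=z\mid H_t)=\pi_t^*(z\mid H_t)$. For one binary measure this is exactly the specification of $\delta_a(W)$ in [2].

Theorem 1 applies to any bounded function $G$ of the record: rescale it and append it as the outcome. Write $\psi^+[G]$ for the resulting bound.

**Proposition 1.** *If some compatible model has the specified adherence probabilities, the sharp upper bound over such models is attained and equals*
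$$\inf_\eta\ \psi^+\Big[Y+\sum_t\eta_t(H_t,Z_t)\Big].$$
*Here the $\eta_t$ are bounded and satisfy $\sum_z\pi_t^*(z\mid h)\eta_t(h,z)=0$ for every $h$.*

*Proof.* A target law has the specified probabilities exactly when every such $\eta_t$ has mean zero under it. This proves validity and shows that the infimum is finite.

Let $\mathcal M$ be the compact convex set of probability measures on $K$ whose trial records have law $P$. The target mean of a continuous $G$ is continuous on $\mathcal M$. The same holds for every bounded measurable $G$, because all target laws are at most $(\sup u)P$ and continuous functions are dense in $L^1(P)$.

By Theorem 1, the maximum of this mean over $\mathcal M$ is $\psi^+[G]$. The minimax theorem now gives $\rho\in\mathcal M$ for which $\inf_\eta E_{P^*}[Y+\sum_t\eta_t]$ equals the displayed value. Finiteness forces every $\eta_t$ to have mean zero. So $\rho$ has the specified probabilities and attains the bound. ∎

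## Visit-specific limits

Replace B3 and B4 by the following assumption. Given $U$, adherence is generated by probabilities $\pi_t(z\mid\bar z_{t-1},U)$ in the trial and $\pi_t^*(z\mid\bar z_{t-1},U)$ in the target. At every history with positive trial probability,
$$\ell_t(H_t,z)\,\pi_t\le\pi_t^*\le u_t(H_t,z)\,\pi_t,$$
where $0\le\ell_t\le u_t$ are specified bounded functions. For binary adherence, $u_t(H_t,1)\le1$ expresses that participation improves adherence.

A *label* $\theta_t$ assigns to each adherence value one of three choices: $\ell_t$, $u_t$, or the point of $[\ell_t,u_t]$ nearest to 1. Let $\lambda_t$ be the resulting number at the record's $(H_t,Z_t)$. Write $\bar\theta_t=(\theta_1,\dots,\theta_t)$. For bounded functions $b_t$, define
$$f_b(X)=\max_{\bar\theta_T}\Big\{Y\prod_t\lambda_t-\sum_tb_t(H_t,\bar\theta_t)(\lambda_t-1)\Big\}.$$

**Proposition 2.** *If a compatible model exists, the sharp upper bound is attained and equals $\inf_bE_Pf_b$. Theorem 4 holds with $\hat f=f_{\hat b}$.*

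*Proof.* **Validity.** Fix $U$ and a history. Write $\pi_t=\pi^{\rm lo}+\pi^{\rm hi}$ and $\pi_t^*=\ell_t\pi^{\rm lo}+u_t\pi^{\rm hi}$ with nonnegative components. The nonnegative vectors $(\pi^{\rm lo},\pi^{\rm hi})$ for which both expressions sum to one form a polytope defined by two equations. Its vertices have at most two nonzero entries.

At each vertex, the target probabilities equal the trial probabilities multiplied by the values of some label. The third choice is needed only when both nonzero entries concern the same adherence value, in which case the ratio is 1.

Express $(\pi^{\rm lo},\pi^{\rm hi})$ as a mixture of vertices. At each visit, draw a vertex, record its label, and draw $Z_t$ from its trial probabilities. The record then has law $p_U$, and weighting by $\prod_t\lambda_t$ gives $p_U^*$. Each $\lambda_t-1$ has mean zero given the past and the vertex. Hence $\sum_xp_U^*(x)y\le\sum_xp_U(x)f_b(x)$, and we average over $U$.

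**Attainment.** The kernels $q(\bar\theta_T\mid x)$ form a weakly compact convex subset of a finite product of copies of $L^2(P)$. Apply the minimax theorem to the expectation of the expression in braces. It gives a kernel whose infimum over $b$ equals the finite number $\inf_bE_Pf_b$. Finiteness forces $E[\lambda_t\mid H_t,\bar\theta_t]=1$ for every $t$. The value is then $E[Y\prod_t\lambda_t]$.

Factor the joint law in the order $(L_1,\theta_1),Z_1,(L_2,\theta_2),\dots,Z_T,Y$. In the target, multiply the kernel of $Z_t$ by $\lambda_t$ and leave all other kernels unchanged. Given $W$, generate the labels, later covariates and outcome from their kernels using independent uniform variables. Let $U$ consist of $W$ and those uniform variables. This model is compatible, and its target mean is $E[Y\prod_t\lambda_t]$.

The proof of Theorem 4 uses the pseudo-outcome property only through $E_P\hat f\ge\psi^+$, so it applies unchanged. ∎
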